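\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{The 1D-3D Crossover of a Polarized Fermi Gas without a Pairing Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze an attractive, spin-imbalanced Fermi gas in a harmonic waveguide, allowing the pair field to be an arbitrary function of position. In zero-temperature mean-field theory we show that the breached-pair, Fulde-Ferrell, and partially polarized normal states are unstable for every scattering length. We also show that the boundary of the unpolarized superfluid always begins with the one-dimensional (1D) slope $d\mu/dh=-1$, even at unitarity. For weak interactions we obtain the exponent of the critical field for any number of open channels, and find a pairing instability that breaks axial symmetry. For one open channel we go beyond mean-field theory, deriving the density-dependent 1D coupling constant that makes the critical field asymptotically exact.
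\end{abstract}

\maketitle

\section{Introduction}

Confinement favors the modulated Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) superfluid. A fluctuating version of this state fills the partially polarized region of the exact 1D phase diagram \cite{exact1D}, and experiments have probed both this limit and its crossover to three dimensions (3D) \cite{experiments}. For arrays of tubes the crossover has been studied numerically, with one band per tube \cite{arrays}. For a single waveguide with many transverse channels, the most complete phase diagram we know of is that of Dutta and Mueller \cite{DM}. They minimized the Bogoliubov-de Gennes (BdG) energy numerically over a three-parameter family of pair fields, Gaussian across the trap and a plane wave along it. They also proposed a density-dependent mapping to 1D. Chevy and Orso later derived the effective Hamiltonian and second-order energy of the single-channel gas \cite{ChevyOrso}, and Gradova and Chevy showed that matching two-body physics does not fix this Hamiltonian \cite{GradovaChevy}. Neither work computes a phase boundary. Here we treat the waveguide model analytically with no ansatz, and find the exact weak-coupling form of the mapping.

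The atoms have mass $m$ and scattering length $a_s$, and are confined in the $x$-$y$ plane with frequency $\omega_\perp$. We set $\hbar=m=\omega_\perp=1$, so the $n$th transverse shell has energy $n+1$ and contains $n+1$ channels. The chemical potentials are $\mu_{\uparrow,\downarrow}=\mu\pm h$, with $h\geq0$. The ground state is unpolarized up to a critical field $h_c(\mu)$. As in \cite{DM}, we call this boundary 1D-like where its slope $\gamma=d\mu/dh$ is negative, and 3D-like where it is positive.

Beyond $h_c$, Ref.~\cite{DM} finds Fulde-Ferrell (FF), normal, and, near unitarity, breached-pair (BP) regions. We show that none of these partially polarized states is a local minimum of the energy, for any $a_s$, $\mu$, or $h$. A stable periodic superfluid must hold an integer number of excess fermions per period [Eq.~(\ref{integer})]. The mechanism is that of Peierls \cite{Peierls}, known in 1D Bose-Fermi mixtures \cite{Miyakawa}. Our argument allows arbitrary mixing of the transverse levels.

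Near unitarity, Ref.~\cite{DM} reports $\gamma>0$ at all densities. We bound $h_c$ from both sides [Eq.~(\ref{dilute})] and find that $\gamma\to-1$ at low density for every $a_s$. Level mixing therefore never removes the 1D-like regime.

For weak interactions, pairing is known to oscillate as shells open \cite{Shanenko,DM}. We find the exponent of $h_c$ for any number of shells, and show that $h_c$ lies between $2/\pi$ times the smallest channel gap and that gap [Eqs.~(\ref{exponent}) and (\ref{window})]. Every interval between thresholds becomes 1D-like as $a_s\to0^-$. We also diagonalize the pairing interaction between any two shells in closed form. This reveals a region where the leading instability carries angular momentum.

Finally, we derive the single-channel mapping including Hartree and particle-hole processes [Eq.~(\ref{mapping})]. They cancel the leading density dependence found in \cite{DM}, and multiply the critical field by $(4/3)^{2E_F/\hbar\omega_\perp}$, where $E_F$ is the Fermi energy.

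These results differ in scope. The first two are nonperturbative statements about the BdG model of \cite{DM}, which omits Hartree terms and fluctuations. The multichannel results are weak-coupling asymptotics of that model. Only the last result is an asymptotic statement about the full many-body Hamiltonian. The gaps opened by the Peierls mechanism can be very small, and thermal or quantum fluctuations may restore a uniform state. We do not locate the change of sign of $\gamma$ at intermediate coupling.

\section{Model}

Let $\vec r=(\vec\rho,z)$ and $\hat\xi=-\nabla^2/2+\rho^2/2-\mu$. Opposite spins interact through $g\,\delta(\vec r)$, with $1/g=1/(4\pi a_s)-\int d^3k/(8\pi^3k^2)$. For a pair field $\Delta(\vec r)$ the quasiparticles obey
\begin{equation}
\begin{pmatrix}\hat\xi&\Delta\\ \Delta^*&-\hat\xi\end{pmatrix}
\begin{pmatrix}u\\ v\end{pmatrix}=E\begin{pmatrix}u\\ v\end{pmatrix}.
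\label{bdg}
\end{equation}
All levels with $E<h$, including the negative ones, are filled. Up to a constant, the energy is
\begin{equation}
\cE[\Delta]=\sum_{E_i<h}(E_i-h)-\frac1g\int d^3r\,|\Delta|^2 .
\label{energy}
\end{equation}
A ground state minimizes $\cE/L$, where $L$ is the length of the waveguide. We call a field stable if no small change within a finite range of $z$ lowers $\cE$. A periodic ground state must be stable, since widely spaced copies of such a change would lower $\cE/L$.

In place of an ansatz we use a lower bound valid for all $\Delta$. It rests on a constraint familiar from mathematical work on pairing \cite{HHSS}. Label the single-particle eigenstates by $i$, with $\xi_{i\uparrow,\downarrow}=\xi_i\mp h$. Let $n_{i\sigma}$ be their occupations and $F_{ij}$ the pair amplitudes. Then
\[
\cE=\sum_{i\sigma}\xi_{i\sigma}n_{i\sigma}+2\re\sum_{ij}\Delta_{ij}^*F_{ij}-\frac1g\int|\Delta|^2 ,
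\]
where $\Delta_{ij}=\langle i|\Delta|j\rangle$. The Nambu density matrix is a projector, so $\sum_j|F_{ij}|^2\leq n_{i\uparrow}(1-n_{i\uparrow})$, and likewise for $\downarrow$. For any $e>0$, minimizing over $n$ gives
\[
\xi n-e\,n(1-n)\geq\min(\xi,0)-\frac{(e-|\xi|)^2}{4e}.
\]
We choose a number $e_{i\sigma}>0$ for each state, add these inequalities, and complete the square in $F_{ij}$. The result is
\begin{align}
\cE[\Delta]-\cE[0]&\geq Q[\Delta]-\sum_{i\sigma}\frac{(e_{i\sigma}-|\xi_{i\sigma}|)^2}{4e_{i\sigma}},
\label{bound}\\
Q[\Delta]&\equiv-\frac1g\int|\Delta|^2-\sum_{ij}\frac{|\Delta_{ij}|^2}{e_{i\uparrow}+e_{j\downarrow}} .\nonumber
\end{align}

We also need the two-body solution \cite{Olshanii}. The $\Delta_{ij}$ are the components of the two-particle function $\Delta(\vec r_1)\delta(\vec r_1-\vec r_2)$. Expand $\Delta$ in center-of-mass eigenstates, with coefficients $\Delta_c$ and excitation energies $2s_c\geq0$. The relative states that are nonzero at contact have energy $2j+1+k^2$, with $j=0,1,\dots$, and transverse density $1/2\pi$ at the origin. Summing over them gives, with $\eta\equiv1-\mu$ and $\re(\eta+x)>0$,
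\begin{multline}
-\frac1g\int|\Delta|^2-\sum_{ij}\frac{|\Delta_{ij}|^2}{\xi_i+\xi_j+2x}\\
=\sum_c\frac{|\Delta_c|^2}{4\sqrt2\,\pi}\Big[\zeta(\tfrac12,\eta_0)-\zeta(\tfrac12,\eta+s_c+x)\Big].
\label{twobody}
\end{multline}
Here $\zeta$ is the Hurwitz zeta function, and the dimer binding energy $2\eta_0$ is fixed by $\zeta(\frac12,\eta_0)=-\sqrt2/a_s$.

\section{Results for the full waveguide}

\emph{Instability of uniform polarized states.} Let $\Delta$ be bounded, continuous, not identically zero, and periodic up to a phase: $\Delta(\vec\rho,z+\ell)=e^{iq\ell}\Delta(\vec\rho,z)$. We show that if $\Delta$ is stable, then no quasiparticle band crosses $E=h$, and the line densities satisfy
\begin{equation}
(n_\uparrow-n_\downarrow)\,\ell\in\mathbb Z .
\label{integer}
\end{equation}

Removing the phases $e^{\pm iqz/2}$ from $u$ and $v$ makes Eq.~(\ref{bdg}) periodic. The trap makes the spectrum discrete at each Bloch momentum $k$, and the bands can be chosen analytic in $k$ \cite{ReedSimon}. No band is flat, by the argument of Thomas \cite{Thomas}: $\Delta$ is bounded, while the free resolvent decays as $1/\im k$ along a suitable line of complex $k$.

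Count the upward minus the downward crossings of $h$ as $k$ traverses the Brillouin zone. This integer cannot change as $\Delta$ is scaled to zero, where it vanishes. So if any band crosses $h$, there is an upward crossing at some $k_1$ and a downward one at some $k_2$. Call the corresponding solutions $(u_1,v_1)$ and $(u_2,v_2)$. For a small $p_0$ and $0<p,p'<p_0$, the state at $k_1-p$ is filled and the state at $k_2-p'$ is empty. Their energies differ by at most a constant times $p+p'$.

The product $u_2v_1^*$ is not identically zero. Indeed, suppose $u$ or $v$ vanishes on an open set where $\Delta\neq0$. By Eq.~(\ref{bdg}) the other component vanishes there too, and unique continuation \cite{ReedSimon} makes the whole solution zero. Hence $u_2$ and $v_1$ are both nonzero on a dense open subset of the region $\Delta\neq0$.

A change $\Delta\to\Delta+\varphi$ shifts the energy at second order by
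\begin{equation}
\cE^{(2)}[\varphi]=-\frac1g\int|\varphi|^2-\sum_{E_i<h<E_j}\frac{|A_{ji}+B_{ji}|^2}{E_j-E_i},
\label{second}
\end{equation}
where $A_{ji}=\int\varphi\,u_j^*v_i$ and $B_{ji}=\int\varphi^*v_j^*u_i$. We take $\varphi=f(z/R)\,u_2v_1^*$, with $f\geq0$ a smooth bump supported in $[0,1]$.

The first term of Eq.~(\ref{second}) and the transitions with $E_j-E_i>1$ together contribute at most a constant times $\int(|\varphi|^2+|\nabla\varphi|^2)=O(R)$. This is the usual renormalization: $1/g$ cancels the divergence present at $\Delta=0$, and each power of the bounded field $\Delta$ brings an extra energy denominator, which makes the momentum integral converge.

All other transitions lower the energy. We keep only those from $k_1-p$ to $k_2-p'$ with $|p-p'|<1/R$. For them the integrand of $A$ is $f|u_2v_1|^2e^{i(p'-p)z}$, up to corrections that vanish with $p_0$. Thus $|A|\geq cR$ for some $c>0$. Replacing $\varphi$ by $i\varphi$ reverses the relative sign of $A$ and $B$, so the cross terms cancel in the sum
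\begin{align}
\cE^{(2)}[\varphi]+\cE^{(2)}[i\varphi]&\leq c_1R-c_2R^2\!\!\iint\limits_{|p-p'|<1/R}\!\!\frac{dp\,dp'}{p+p'}\nonumber\\
&\leq R\,[c_1-c_3\ln(p_0R)] .
\end{align}
The positive constants $c_{1,2,3}$ do not depend on $R$. For large $R$ the right side is negative, so $\Delta$ is unstable.

A stable field therefore has no crossing. Each Bloch momentum contributes an integer to $N_\uparrow-N_\downarrow$, namely its number of filled levels relative to the vacuum. Without crossings this integer is independent of $k$. There are $L/\ell$ Bloch momenta, which gives Eq.~(\ref{integer}).

A field $\Delta(\vec\rho)e^{iqz}$, whatever its transverse profile, is periodic up to a phase for every $\ell$. It can thus be stable only if $n_\uparrow=n_\downarrow$. This excludes all BP and polarized FF states. For $\Delta=0$ and $\mu_\downarrow>1$ the same calculation applies, with state 1 a $\downarrow$ hole and state 2 an $\uparrow$ particle in the lowest channel. The partially polarized normal state is therefore unstable as well.

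\emph{Low-density boundary.} The paired gas appears when $\delta\equiv\eta_0-\eta$ becomes positive. Let $0<\eta<\eta_0$, and let $0<\beta\leq\sqrt3\,\eta$ satisfy
\begin{equation}
\re\zeta(\tfrac12,\eta+i\beta)\leq\zeta(\tfrac12,\eta_0).
\label{beta}
\end{equation}
We show that, for every $a_s$,
\begin{equation}
\eta\leq h_c\leq\eta+\Big[\frac{9\pi}{64}\,\beta^4S(\eta)\Big]^{2/3},
\label{dilute}
\end{equation}
where $S(\eta)=\sum_{n\geq0}(n+1)(n+\eta)^{-5/2}$.

For any $\Delta$, a normalized solution of Eq.~(\ref{bdg}) obeys
\[
E\,(\|u\|^2-\|v\|^2)=\langle u|\hat\xi|u\rangle+\langle v|\hat\xi|v\rangle\geq\eta .
\]
Hence $|E|\geq\eta$, and no state is polarized for $h<\eta$. This is the lower bound.

The energy of an unpolarized state does not depend on $h$, so we can bound it by Eq.~(\ref{bound}) at $h=0$. We choose $e=\xi+\beta^2/\xi$. This function is convex for $\xi>0$, so
\[
\frac1{e_i+e_j}\leq\frac1{2e\big((\xi_i+\xi_j)/2\big)}=\re\frac1{\xi_i+\xi_j+2i\beta}.
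\]
We can now use Eq.~(\ref{twobody}) with $x=i\beta$. The derivative of $\re\zeta(\frac12,\eta+s+i\beta)$ with respect to $s$ is $-\frac12\sum_j\re(j+\eta+s+i\beta)^{-3/2}$, which is negative for $\beta\leq\sqrt3\,\eta$. Equation~(\ref{beta}) then gives $Q\geq0$. Every unpolarized state therefore has
\begin{equation}
\frac{\cE}{L}\geq-\frac{\beta^4}{2L}\sum_i\xi_i^{-3}=-\frac{3\beta^4S(\eta)}{16\sqrt2}.
\end{equation}
The fully polarized gas has $\cE/L\leq-(2\sqrt2/3\pi)(h-\eta)^{3/2}$. It is lower once $h$ exceeds the right side of Eq.~(\ref{dilute}), which completes the proof.

For small $\delta$, equality holds in Eq.~(\ref{beta}) at $\beta^2=\frac43\delta\,\zeta(\frac32,\eta_0)/\zeta(\frac52,\eta_0)+O(\delta^2)$. Thus
\begin{gather}
0\leq h_c-(\eta_0-\delta)\leq C\delta^{4/3}[1+O(\delta)],\\
C=\bigg[\frac{\pi S(\eta_0)\,\zeta(\frac32,\eta_0)^2}{4\,\zeta(\frac52,\eta_0)^2}\bigg]^{2/3}.\nonumber
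\end{gather}
The boundary leaves the vacuum with $\gamma=-1$, the value in the exact 1D solution \cite{exact1D}. At unitarity $\eta_0\approx0.303$ and $C\approx1.97$. The decrease of $h_c$ guaranteed there is of order $10^{-2}\hbar\omega_\perp$, small enough to be missed in a numerical phase diagram.

\emph{Coupling between shells.} Let $P_n(\vec\rho,\vec\rho\,')$ be the real kernel of the projector onto shell $n$. Pairing between shells $n$ and $m$ is governed by the Hilbert-Schmidt norm $\|P_n\Delta P_m\|^2$. This is the quadratic form of the kernel $K_{nm}=P_n(\vec\rho,\vec\rho\,')P_m(\vec\rho,\vec\rho\,')$. We show that its nonzero eigenvalues are the nonzero numbers among
\begin{equation}
\frac1{2\pi}\Big[d^{\,j}_{\frac M2,\frac{n-m}2}\Big(\frac\pi2\Big)\Big]^2,\quad j=\tfrac{|n-m|}2,\dots,\tfrac{n+m}2 .
\label{wigner}
\end{equation}
Here $d^{\,j}$ is Wigner's rotation matrix, and $M=-2j,-2j+2,\dots,2j$ is the angular momentum of the pair field.

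Consider the map that sends an operator $X=P_nXP_m$ to its diagonal $X(\vec\rho,\vec\rho)$. Its product with its adjoint is $K_{nm}$. It is therefore enough to diagonalize $\int d^2\rho\,|X(\vec\rho,\vec\rho)|^2$ relative to $\Tr X^\dagger X$. We use the Weyl transform \cite{Folland},
\[
W(\vec k,\vec y)=\frac1{2\pi}\Tr\big[Xe^{i(\vec k\cdot\hat{\vec\rho}-\vec y\cdot\hat{\vec p})}\big],
\]
which is unitary onto $L^2(\mathbb R^4)$. By Parseval's identity our form equals $\int d^2k\,|W(\vec k,0)|^2$.

The anticommutator of $X$ with the transverse Hamiltonian acts on $W$ as $-\nabla^2+r^2/4$, where $r^2=k^2+y^2$. The commutator generates phase rotations of the spinor $\vec k+i\vec y$. So $W$ belongs to the level $n+m+2$ of a four-dimensional oscillator, and has charge $n-m$ under these rotations. Identifying the unit sphere with SU(2), an orthonormal basis is
\[
R_j(r)\sqrt{\frac{2j+1}{2\pi^2}}\;D^{\,j}_{\frac M2,\frac{n-m}2},
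\]
with $j$ and $M$ as above.

On the plane $\vec y=0$ the two circular components of the spinor have equal modulus. There $D^j$ reduces to $d^{\,j}(\pi/2)e^{iM\theta}$ up to a constant phase, where $\theta$ is the polar angle of $\vec k$. Different $M$ thus decouple. The radial functions have the same energy, and their equations differ only in the barrier $4j(j+1)/r^2$. Subtracting the equations gives $\int R_jR_{j'}\,r\,dr=0$ for $j\neq j'$, as for hydrogen \cite{Pasternack}. The Hellmann-Feynman theorem, applied to the energy $2n_r+2j+2$, gives $\int R_j^2\,r\,dr=1/(4j+2)$. Multiplying these factors yields Eq.~(\ref{wigner}).

We write the largest eigenvalue as $\lambda_{nm}/2\pi$. In particular $\lambda_{10}=1/2$, with $M=\pm1$. For every $n$ we have $\lambda_{nn}=1$, with the shell density $P_n(\vec\rho,\vec\rho)$ as eigenfunction.

\emph{Critical field at weak coupling.} Fix a noninteger $\mu>1$. The open shells $n=0,\dots,N$ have Fermi momenta $k_n=\sqrt{2(\mu-n-1)}$. Let $\Lambda(\mu)/2\pi$ be the largest eigenvalue of the finite-rank kernel $K=\sum_{n\leq N}K_{nn}/k_n$. Since $K$ is pointwise positive, this eigenvalue is simple, and its eigenfunction $\phi(\rho)$ is positive and axially symmetric. As $a_s\to0^-$ we find
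\begin{equation}
\ln h_c=-\frac{\pi}{2|a_s|\Lambda(\mu)}+O(1).
\label{exponent}
\end{equation}
Channel $\alpha$, labeled by shell and angular momentum, has a gap $\Delta_\alpha\propto w_\alpha\equiv\langle\alpha|\phi|\alpha\rangle$. Up to relative corrections that vanish with $a_s$,
\begin{equation}
\frac2\pi\Delta_{\min}\leq h_c\leq\min\Big(\Delta_{\min},\frac{\Delta_{\rm rms}}{\sqrt2}\Big),
\label{window}
\end{equation}
where $\Delta_{\rm rms}^2$ is the average of $\Delta_\alpha^2$ with weights $1/k_\alpha$.

We first identify the fields that can compete. Let $\epsilon_0=\exp[-\pi/(2|a_s|\Lambda)]$ and $h=O(\epsilon_0)$. In Eq.~(\ref{bound}) take $e_{i\sigma}=(\xi_{i\sigma}^2+\epsilon^2)^{1/2}$, for which the last sum is $O(\epsilon^2L)$. Consider a Fourier component of $\Delta$ with axial momentum $q$. A pair of Fermi points in shells $n$ and $m$, whose momenta add to $q+\delta q$ with $|\delta q|\ll1$, contributes to $Q$ the kernel
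\begin{equation}
-\frac{K_{nm}}{\pi(k_n+k_m)}\ln\frac1{\max(\epsilon,|\delta q|)} .
\label{log}
\end{equation}
By Eq.~(\ref{twobody}), the rest of $Q$ is bounded below by $1/(4\pi|a_s|)-O(1)$.

Near $q=0$ the kernels $K_{nm}/(k_n+k_m)$ add up to $K$. At any other $q$, each Fermi point has at most one partner, and one Fermi point of the lowest shell has none. Pointwise,
\[
\frac{|K_{nm}|}{k_n+k_m}\leq\frac14\Big(\frac{K_{nn}}{k_n}+\frac{K_{mm}}{k_m}\Big),
\]
so the largest eigenvalue at $q\neq0$ is strictly below that of $K$.

Now choose $\epsilon$ to be a large fixed multiple of $\epsilon_0$. Then $Q$ is positive. It is of order one along $\phi$ for $|q|\lesssim\epsilon_0$, grows as $\ln(|q|/\epsilon_0)$ at larger $q$, and is at least of order $1/|a_s|$ for profiles orthogonal to $\phi$. Any field with $\cE[\Delta]\leq\cE[0]$ therefore has the form $\psi(z)\phi(\rho)$, up to a remainder of mean square $O(|a_s|\epsilon_0^2)$. The amplitude and the typical wave numbers of $\psi$ are $O(\epsilon_0)$.

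In this regime the standard quasiclassical expansion applies. The stiff profiles give relative corrections $O(a_s)$. Matrix elements between shells are off resonance, and only add a constant times $\int|\psi|^2$. Within a shell $\phi$ is diagonal in angular momentum, and the dispersion can be linearized. Hence
\begin{equation}
\cE=\sum_\alpha\cE_\alpha[w_\alpha\psi],
\end{equation}
where $\cE_\alpha$ is the energy of a single linearized channel. The uniform gap equation gives $|\psi|=\psi_0$, an $a_s$-independent multiple of $\epsilon_0$, and $\Delta_\alpha=w_\alpha\psi_0$. This equation is a sum over channels. We can therefore divide the term in $\int|\psi|^2$ among them so that each $\cE_\alpha$ is stationary at its own $\Delta_\alpha$.

Next we show that $\cE_\alpha$ is minimized by the uniform field whenever $h\leq2\Delta_\alpha/\pi$. This threshold is the known soliton energy \cite{Machida}. To cover all complex fields $\Delta(z)$, of any period, we use a trace formula in the manner of \cite{DHN}.

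The Dirac operators at the two Fermi points have opposite spectra. Let $\kappa(E)$ be the sum of their Bloch wave numbers. It is analytic for $\im E>0$, with $\im\kappa\geq0$ and $\kappa(-E^*)=-\kappa(E)^*$. At large $E$ it behaves as $(2E-\langle|\Delta|^2\rangle/E)/k_\alpha$. On the positive real axis $\re\kappa=\pi\nu(E)$, where $\nu(E)$ is the number of levels per unit length in $(0,E)$. Let $\delta$ denote the difference from the uniform state. With a cutoff $E_c\to\infty$,
\begin{equation}
\frac{\delta\cE_\alpha}{L}=\frac{\delta\langle|\Delta|^2\rangle}{\pi k_\alpha}\ln\frac{2E_c}{\Delta_\alpha}+\int_h^{E_c}\delta\nu\,dE .
\label{channel}
\end{equation}
Integrate $s\,\delta\kappa$ around the upper half disk of radius $E_c$, where $s(E)=(2/\pi)\arcsin(E/\Delta_\alpha)$. For real $E>\Delta_\alpha$ we have $\re s=1$ and $\im s>0$, and the uniform state has $\im\kappa=0$. On the arc, $s\simeq(2i/\pi)\ln(-2iE/\Delta_\alpha)$. Cauchy's theorem gives
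\begin{multline*}
\frac{\delta\langle|\Delta|^2\rangle}{\pi k_\alpha}\ln\frac{2E_c}{\Delta_\alpha}+\int_0^{E_c}\re s\;\delta\nu\,dE\\
=\frac1\pi\int_{\Delta_\alpha}^{E_c}\im s\,\im\kappa\,dE\geq0 .
\end{multline*}
Subtracting this from Eq.~(\ref{channel}), we find for $h<\Delta_\alpha$
\begin{equation}
\frac{\delta\cE_\alpha}{L}\geq\int_0^{\Delta_\alpha}\!\!\nu\,[\Theta(E-h)-s]\,dE\geq\nu(h)\Big(\frac{2\Delta_\alpha}{\pi}-h\Big).
\end{equation}
The last step holds because $\nu$ is nondecreasing, while the bracket is negative below $h$ and positive above it.

For $h\leq2\Delta_{\min}/\pi$, the field $\psi_0$ thus minimizes every $\cE_\alpha$ at once. For $h>\Delta_{\min}$, adding quasiparticles lowers its energy. The normal state is lower still than the unpolarized state once its polarization energy $\sum_\alpha h^2/(\pi k_\alpha)$ exceeds the condensation energy $\sum_\alpha\Delta_\alpha^2/(2\pi k_\alpha)$. These three facts give Eq.~(\ref{window}), and Eq.~(\ref{exponent}) follows.

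Between thresholds every $1/k_n$ decreases with $\mu$, and so does $\Lambda$. Of any two chemical potentials in the same interval, the larger therefore has the smaller $h_c$ once $|a_s|$ is small enough. Just above a threshold, $\lambda_{NN}=1$ gives $\Lambda=1/k_N+O(1)$. Despite its degeneracy, each new shell enters with the same 1D coupling $2a_s$ as the first.

For two open shells, $2<\mu<3$, the gaps $(\Delta_0,\Delta_1)$ form the leading eigenvector of the matrix with rows $(1/k_0,\,1/k_1)$ and $(1/2k_0,\,1/k_1)$. Thus
\begin{equation}
\Lambda=\tfrac12\Big(k_0^{-1}+k_1^{-1}+\sqrt{k_0^{-2}+k_1^{-2}}\,\Big),
\end{equation}
and Eq.~(\ref{window}) gives $0.63<h_c/\Delta_1<0.78$ throughout the interval. As $\mu\to2^+$ the profile becomes a hollow tube, $\phi\propto\rho^2e^{-\rho^2}$. A Gaussian $e^{-b\rho^2}$ then captures only the fraction $8b/(1+b)^4\leq27/32$ of $\Lambda$. The Gaussian ansatz therefore underestimates $h_c$ by an exponentially large factor.

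\emph{Polarized region at weak coupling.} Now fix $h>0$ and $\mu_\downarrow>1$, and let $k_{n\sigma}=\sqrt{2(\mu_\sigma-n-1)}$. We take these momenta to be rationally independent, as they are for almost all $(\mu,h)$. Each pair of counterpropagating Fermi points then has its own momentum $q=\pm(k_{n\uparrow}-k_{m\downarrow})$. It contributes the term (\ref{log}) to the quadratic free energy, with the temperature in place of $\epsilon$. Balancing this against $1/(4\pi|a_s|)$, we find that the normal state becomes linearly unstable at $T_*$, where
\begin{equation}
\ln T_*=-\frac{\pi}{2|a_s|}\min_{n,m}\frac{k_{n\uparrow}+k_{m\downarrow}}{\lambda_{nm}}+O(1).
\label{Tstar}
\end{equation}
Equation~(\ref{wigner}) makes this explicit for any number of shells. For example, when $1<\mu_\downarrow<2<\mu_\uparrow<3$, pairing between different shells wins if
\begin{equation}
2k_{1\uparrow}+k_{0\downarrow}<k_{0\uparrow}.
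\label{vortex}
\end{equation}
This holds in a strip along the whole threshold $\mu_\uparrow=2$. The unstable fields are $(x\pm iy)e^{-\rho^2}e^{iqz}$, which are orthogonal to every axially symmetric ansatz.

Equation~(\ref{integer}) does not by itself exclude a simple Larkin-Ovchinnikov crystal, but the absence of crossings does. If $\mu_\uparrow>2$, the period of any periodic ground state must diverge as $a_s\to0^-$. Competing periods have been seen numerically in two-band superconductors \cite{multiband}.

To show this, suppose the periods stay bounded along a sequence $a_s\to0^-$. Taking multiples of short periods and passing to a subsequence, we may assume that $\ell$ and $q$ converge, with $\ell>0$. Equation~(\ref{bound}) with $\epsilon=1$ gives $\int|\Delta|^2=O(|a_s|)$ over one period, so the bands tend to the free ones. A free crossing survives a small perturbation unless an opposite crossing has the same Bloch momentum. Since no crossing may survive, both Fermi points $\pm k_{n\sigma}$ must have such partners.

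If one of the two partners has the same spin, some sum $k_{n\sigma}+k_{n'\sigma}$ is a multiple of $2\pi/\ell$. If both have the opposite spin $\bar\sigma$, eliminating $q$ shows that some $2k_{n\sigma}-k_{m\bar\sigma}-k_{m'\bar\sigma}$ is such a multiple. The combination obtained from $k_{0\uparrow}$ omits either $k_{0\downarrow}$ or $k_{1\uparrow}$. The omitted momentum supplies a second, independent combination. Both are multiples of $2\pi/\ell$, which contradicts rational independence.

\section{Effective 1D model beyond mean field}

We now return to the full Hamiltonian. Consider an unpolarized gas of line density $n$ with one open channel, so that $k_F=\pi n/2$ and $E_F=k_F^2/2<1$. We show that, at fixed $k_F$ and as $a_s\to0^-$,
\begin{equation}
h_c=\frac4\pi\sqrt{|a_s|k_F^3}\;e^{\pi k_F/g_{\rm1D}}\,[1+o(1)],
\label{exacthc}
\end{equation}
where
\begin{align}
\frac1{g_{\rm1D}}={}&\frac1{2a_s}+\frac{\zeta(\frac12,1-E_F)}{2\sqrt2}+\frac{k_F}{\pi}\ln\frac43\nonumber\\
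&-\frac{\sqrt2}{\pi}\sum_{j\geq1}\frac{4^{-j}}{\sqrt{j-E_F}}\tan^{-1}\!\sqrt{\frac{E_F}{j-E_F}} .
\label{mapping}
\end{align}

We match the waveguide to the strictly 1D Gaudin-Yang model at the same density. For a weak attraction $g_{\rm1D}$, the Bethe ansatz gives its pair-breaking gap as \cite{gap}
\[
2h_c\simeq\frac{16E_F}{\pi}\sqrt{\frac{|g_{\rm1D}|}{\pi n}}\,\exp\Big(-\frac{\pi^2n}{2|g_{\rm1D}|}\Big).
\]
This is Eq.~(\ref{exacthc}) when $g_{\rm1D}\simeq2a_s$.

In both systems the gap is generated by the backscattering process $(k_F\!\uparrow,-k_F\!\downarrow)\to(-k_F\!\uparrow,k_F\!\downarrow)$. If $y$ is its dimensionless amplitude at a fixed low-energy cutoff, the two-loop renormalization group gives a gap proportional to $\sqrt{|y|}\,e^{-1/|y|}$ \cite{RG}. The two gaps therefore agree asymptotically if the amplitudes agree through order $a_s^2$. The Fermi velocities and the other marginal couplings differ only at order $a_s^2$, which affects $y$ at third order.

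Diagrams with all lines in the lowest transverse mode are those of the 1D model with coupling $g_0=2a_s$. We need the remaining second-order diagrams. They are regular for $E_F<1$ and can be evaluated at the Fermi points. A vertex with three lines in the lowest mode couples only to the modes $\pi^{-1/2}L_j(\rho^2)e^{-\rho^2/2}$, of excitation energy $2j$. Its value is $2g_0\int_0^\infty L_j(x)e^{-2x}dx=2^{-j}g_0$ \cite{ChevyOrso}. There are three contributions.

The first is the particle-particle ladder. Its vacuum part follows from Eq.~(\ref{twobody}) with the open channel omitted. When one intermediate atom is in the lowest mode, we must also remove the occupied momenta $|p|<k_F$. Either spin can be that atom, so
\[
\frac{\Gamma_{\rm pp}}{g_0^2}=-\frac{\zeta(\frac12,1-E_F)}{2\sqrt2}+2\sum_{j\geq1}\int_{-k_F}^{k_F}\frac{dp}{2\pi}\frac{4^{-j}}{2j+p^2-k_F^2}.
\]

The second is the crossed diagram of Gor'kov and Melik-Barkhudarov \cite{GMB}, with a hole in the lowest mode and a particle in mode $j$. The loop carries the momentum difference between the incoming $\uparrow$ and the outgoing $\downarrow$, which is zero for backscattering. The energy denominator is thus $2j$. The hole can have either spin, so
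\[
\frac{\Gamma_{\rm ph}}{g_0^2}=2\,\frac{k_F}{\pi}\sum_{j\geq1}\frac{4^{-j}}{2j}=\frac{k_F}{\pi}\ln\frac43 .
\]

The third is the Hartree deformation of the transverse wave function. The opposite spin, with density $k_F/\pi$, mixes mode $j$ into each external line with amplitude $-2^{-j}g_0k_F/(2\pi j)$. There are four lines, so
\[
\frac{\Gamma_{\rm H}}{g_0^2}=-4\,\frac{k_F}{\pi}\sum_{j\geq1}\frac{4^{-j}}{2j}=-\frac{2k_F}{\pi}\ln\frac43 .
\]
The diagonal Hartree shift only changes $\mu$ at fixed density. Setting $g_{\rm1D}=g_0+\Gamma_{\rm pp}+\Gamma_{\rm ph}+\Gamma_{\rm H}$ and inverting to this order gives Eq.~(\ref{mapping}).

Keeping only $\Gamma_{\rm pp}$ reproduces the mapping of \cite{DM}, with $\mu-1=E_F$. The term $(k_F/\pi)\ln(4/3)$ is new. At equal density it multiplies the Bethe-ansatz critical field by $(4/3)^{2E_F}$. This factor approaches $16/9$ near the second shell, however weak the interaction.

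The new term also changes the low-density behavior:
\begin{equation}
\frac1{g_{\rm1D}}=\frac1{2a_s}+\frac{\zeta(\frac12)}{2\sqrt2}+\frac{\zeta(\frac32)}{8\sqrt2}k_F^2-\frac{{\rm Li}_2(\frac14)}{3\pi}k_F^3+O(k_F^4).
\end{equation}
The first two terms are Olshanii's result \cite{Olshanii}. The ladder alone would add $-(k_F/\pi)\ln(4/3)$, but this cancels exactly. The cancellation is a check on the calculation. A term linear in density would come from a three-body contact force without derivatives, which the Pauli principle forbids for two spin states. The surviving $k_F^2$ and $k_F^3$ terms contain the constants $\zeta(\frac32)$ and ${\rm Li}_2(\frac14)$ that appear in the effective-range and three-body corrections to the energy \cite{ChevyOrso}.

\section{Outlook}

Two of these predictions suggest experiments. Equation~(\ref{exacthc}) has no free parameters, and could be compared with the onset of polarization in weakly interacting tubes. The pairing described by Eq.~(\ref{vortex}) is strongest just after the majority atoms enter the second shell, and would appear as a node of the pair field on the trap axis. Both require very low temperatures. On the theoretical side, it remains to find the nonlinear structure of the multichannel crystal, and to learn how much of it survives 1D fluctuations. Extending the matching of Sec.~IV to several open shells would be a first step.

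\begin{thebibliography}{99}
\bibitem{exact1D} G. Orso, Phys. Rev. Lett. \textbf{98}, 070402 (2007); H. Hu, X.-J. Liu, and P. D. Drummond, \emph{ibid.} \textbf{98}, 070403 (2007).
\bibitem{experiments} Y.-A. Liao \emph{et al.}, Nature \textbf{467}, 567 (2010); M. C. Revelle, J. A. Fry, B. A. Olsen, and R. G. Hulet, Phys. Rev. Lett. \textbf{117}, 235301 (2016).
\bibitem{arrays} M. M. Parish, S. K. Baur, E. J. Mueller, and D. A. Huse, Phys. Rev. Lett. \textbf{99}, 250403 (2007); B. Sundar \emph{et al.}, Phys. Rev. A \textbf{102}, 033311 (2020).
\bibitem{DM} S. Dutta and E. J. Mueller, Phys. Rev. A \textbf{94}, 063627 (2016), arXiv:1508.03352.
\bibitem{ChevyOrso} F. Chevy and G. Orso, Phys. Rev. A \textbf{107}, 043317 (2023).
\bibitem{GradovaChevy} E. Gradova and F. Chevy, arXiv:2608.02007.
\bibitem{Peierls} R. E. Peierls, \emph{Quantum Theory of Solids} (Clarendon, Oxford, 1955).
\bibitem{Miyakawa} T. Miyakawa, H. Yabu, and T. Suzuki, Phys. Rev. A \textbf{70}, 013612 (2004).
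\bibitem{Shanenko} A. A. Shanenko \emph{et al.}, Phys. Rev. A \textbf{86}, 033612 (2012).
\bibitem{HHSS} C. Hainzl, E. Hamza, R. Seiringer, and J. P. Solovej, Commun. Math. Phys. \textbf{281}, 349 (2008).
\bibitem{Olshanii} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998); T. Bergeman, M. G. Moore, and M. Olshanii, \emph{ibid.} \textbf{91}, 163201 (2003).
\bibitem{ReedSimon} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV} (Academic, New York, 1978), Chaps. XII and XIII.
\bibitem{Thomas} L. E. Thomas, Commun. Math. Phys. \textbf{33}, 335 (1973).
\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chap. 1.
\bibitem{Pasternack} S. Pasternack and R. M. Sternheimer, J. Math. Phys. \textbf{3}, 1280 (1962).
\bibitem{Machida} K. Machida and H. Nakanishi, Phys. Rev. B \textbf{30}, 122 (1984).
\bibitem{DHN} R. F. Dashen, B. Hasslacher, and A. Neveu, Phys. Rev. D \textbf{12}, 2443 (1975); S.-S. Shei, \emph{ibid.} \textbf{14}, 535 (1976).
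\bibitem{multiband} M. Takahashi, T. Mizushima, and K. Machida, Phys. Rev. B \textbf{89}, 064505 (2014).
\bibitem{gap} V. Ya. Krivnov and A. A. Ovchinnikov, Sov. Phys. JETP \textbf{40}, 781 (1975); J. N. Fuchs, A. Recati, and W. Zwerger, Phys. Rev. Lett. \textbf{93}, 090408 (2004).
\bibitem{RG} A. I. Larkin and J. Sak, Phys. Rev. Lett. \textbf{39}, 1025 (1977); M. Mari\~no and T. Reis, arXiv:2010.16174.
\bibitem{GMB} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP \textbf{13}, 1018 (1961).
\end{thebibliography}

\end{document}
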